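\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\large
\underline{Pinning of localized excitations in anharmonic chains -}\\
\underline{an exact Peierls-Nabarro barrier at every amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\noindent ABSTRACT\\
We construct a Peierls-Nabarro potential for the localized excitations of the infinite quartic Fermi-Pasta-Ulam chain by fixing their action and optimizing over their shape. For every action and every harmonic coupling we prove that this potential is strictly monotonic between a site and a bond, and that internal deformations cannot lower its barrier. The site-centered excitation always has exactly one unstable Floquet multiplier, which yields a local movability separatrix, and the bond-centered one has none. The proofs need neither a small parameter nor a computer. They also apply to the hard quartic Klein-Gordon chain.

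\vspace{0.3cm}
\noindent PACS number(s): 63.20.Pw ; 63.20.Ry ; 05.45.-a
\vspace{0.8cm}

Anharmonic lattices carry time-periodic, spatially localized vibrations, known as discrete breathers or nonlinear localized excitations (NLEs). In the Fermi-Pasta-Ulam (FPU) chain the two basic ones are the site-centered mode of Sievers and Takeno \cite{st} and the bond-centered mode of Page \cite{page}; see \cite{akk},\cite{james} for existence proofs. In simulations the first is unstable (hyperbolic) and the second is stable (elliptic) \cite{sps},\cite{fg}, as if the NLE moved in a Peierls-Nabarro potential (PNP). Flach and Willis \cite{fw} argued that no single PNP can exist, because its parameters generically depend on the internal actions of the NLE. They described depinning by a movability separatrix instead. Their argument postulates action-angle variables and an elliptic-hyperbolic pair of NLEs, and was tested numerically for two values of the harmonic coupling. Below we prove that this pair, an action-dependent barrier and a local separatrix exist in the infinite chain for every coupling and every amplitude.

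After \cite{fw} it was proposed to compare NLEs of equal action \cite{ac},\cite{ms}. Kastner and Sepulchre \cite{ks} computed the resulting FPU barrier numerically and found that the stable mode has the higher energy. The rigorous results known to us cover restricted ranges. Yoshimura \cite{yo} established the spectral type of both modes by starting from homogeneous potentials, which corresponds to large amplitudes. Arioli and Koch \cite{ak} treated FPU-type chains at individual parameter values with computer assistance. At small amplitudes the barrier is expected to be exponentially small. For the simpler discrete nonlinear Schr\"odinger equation there is a rigorous upper bound of this kind \cite{jw} and an asymptotic calculation of the translational eigenvalue \cite{lkc}. A fixed sign of the barrier is not automatic, since in other lattices the two modes exchange stability \cite{jj}. We will find the sign without estimating the size. The barrier comes from umklapp processes, and a rearrangement inequality shows that they all contribute with the same sign.

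We begin with the energy landscape in which the barrier is measured. Consider unit masses with an even potential energy $U(u)$, $u\in\ell^2$. A {\em loop} is a nonzero $\ell^2$-valued function $u(\theta)$ of class $H^1$ with $u(\theta+\pi)=-u(\theta)$. Let $\langle\cdot\rangle$ denote the average over $\theta$, and put $M=\langle|u'|^2\rangle$. When traversed with $\theta=\omega t$, the loop has action $J=\omega M$. Its mean energy at given action is therefore
\begin{equation}
R_J(u)=\frac{J^2}{2M}+\langle U(u)\rangle . \label{R}
\end{equation}
Critical points of $R_J$ are periodic solutions with action $J$ and energy $R_J$. We eliminate the overall amplitude by setting
\begin{equation}
h_J(u)=\min_{\lambda>0}R_J(\lambda u) . \label{h}
\end{equation}
This imposes the virial theorem, which every periodic solution obeys. All other degrees of freedom remain free.

Now we specialize to the chain studied in \cite{fw}:
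\begin{equation}
H=\sum_l\Big(\tfrac12P_l^2+V(X_l-X_{l-1})\Big),\qquad V(x)=\tfrac12Cx^2+\tfrac14x^4,\qquad C\ge0 . \label{H}
\end{equation}
The phonon band ends at $\omega_0=2\sqrt C$. Sites are labeled by integers $l$ and bonds by half-integers $n$. With $u_l=(-1)^lX_l$ and $y_n=(Su)_n=u_{n-1/2}+u_{n+1/2}$ the equations of motion are
\begin{equation}
\ddot u_l=-V'(y_{l-1/2})-V'(y_{l+1/2}) . \label{eom}
\end{equation}
We have $\langle U\rangle=CN/2+Q/4$, where $N=\sum_n\langle y_n^2\rangle$ and $Q=\sum_n\langle y_n^4\rangle$. For any real $z$ a loop can be written uniquely as
\begin{equation}
y_n(\theta)=\sum_{j\ {\rm odd}}e^{ij\theta}\int_{-\pi}^{\pi}\varphi_j(k)\,e^{ik(n-z)}\,\frac{dk}{2\pi} . \label{four}
\end{equation}
We say that the loop has {\em center} $z$ if all $\varphi_j$ are real and even in $k$; then $\varphi_{-j}=\varphi_j$. For integer or half-integer $z$ this just means that $u$ is even in $\theta$ and mirror symmetric about $z$. The PNP at action $J$ is defined by
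\begin{equation}
W(z)=\sup\{h_J(u):\ u\ \mbox{has center}\ z\} . \label{W}
\end{equation}
Put $E_h=W(0)$, $E_e=W(1/2)$ and $\Delta=E_e-E_h$. We will prove the following for {\em all} $C\ge0$ and $J>0$.

\begin{itemize}
\item[i)] $W$ is even, has period 1 and is strictly increasing on $[0,1/2]$. In particular $\Delta>0$. The value $E_e$ is the maximum of $h_J$ over all loops. For $z=0$ and $z=1/2$ the supremum (\ref{W}) is attained. Every maximizer, taken at its optimal amplitude, is an exponentially localized periodic solution with action $J$, energy $W(z)$ and frequency above $\omega_0$, in which neighboring particles move in antiphase.

\item[ii)] Every continuous path leading from a loop to its translate by one site contains a loop with $h_J\le E_h$. There is such a path on which $h_J\ge E_h$ throughout. Thus $\Delta$ does not depend on our choice of the coordinate $z$.

\item[iii)] The Floquet spectrum in $\ell^2\times\ell^2$ of every bond-centered maximizer lies on the unit circle. That of every site-centered maximizer lies on the unit circle except for two simple real multipliers $\Lambda>1$ and $1/\Lambda$, whose eigenvectors break the mirror symmetry.

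\item[iv)] There is an absolute constant $\delta>0$ with $|\Delta-\delta J^{4/3}|\le\omega_0J$.
\end{itemize}
The maximizers in i) are what we mean by the Sievers-Takeno mode ($z=0$) and the Page mode ($z=1/2$).

The first step is to trade the action for a frequency. With $q_\omega=\omega^2M-CN$ we have
\begin{equation}
h_J(u)=\max_{\omega>0}\Big[\omega J-\frac{\max(q_\omega,0)^2}{4Q}\Big] . \label{leg}
\end{equation}
Indeed $J^2/(2\lambda^2M)\ge\omega J-\omega^2\lambda^2M/2$ gives $R_J(\lambda u)\ge\omega J-\lambda^2q_\omega/2+\lambda^4Q/4$, which is at least the bracket. Both steps are equalities for the optimal $\lambda$ and $\omega=J/(\lambda^2M)$, because stationarity in $\lambda$ then reads $\lambda^2Q=q_\omega$. We therefore fix $\omega>\omega_0$ and study
\begin{equation}
\mu(\omega,z)=\sup\{Q/q_\omega^2:\ u\ \mbox{has center}\ z\} . \label{mu}
\end{equation}
Since $N\le4M$ we have $q_\omega\ge(\omega^2-\omega_0^2)M$. Also $Q\le{\rm const}\cdot M^2$, so $\mu$ is finite.

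In the representation (\ref{four}) the quadratic part does not depend on $z$:
\begin{equation}
q_\omega=\sum_j\int_{-\pi}^{\pi}w_j(k)|\varphi_j(k)|^2\frac{dk}{2\pi},\qquad w_j(k)=\frac{j^2\omega^2}{4\cos^2(k/2)}-C . \label{q}
\end{equation}
The weight $w_j$ increases strictly with $|k|$ and is at least $j^2(\omega^2-\omega_0^2)/4$. Hence $\sum_j\|\varphi_j\|_2<\infty$, and the sums over harmonics below converge absolutely. Extend $\varphi_j$ by zero to the real line and define, with convolutions taken in the measure $dk/2\pi$,
\[
F=\sum_{j_1+j_2+j_3+j_4=0}\varphi_{j_1}*\varphi_{j_2}*\varphi_{j_3}*\varphi_{j_4} .
\]
This function is continuous and vanishes for $|k|\ge4\pi$. The sum over $n$ in $Q$ selects total wave numbers that are multiples of $2\pi$. For a loop with center $z$ Poisson's formula thus gives exactly
\begin{equation}
Q=F(0)-2F(2\pi)\cos2\pi z . \label{umk}
\end{equation}
The same splitting is used for the discrete nonlinear Schr\"odinger equation in \cite{jw},\cite{bf}. Our task is to find the sign of the umklapp term $F(2\pi)$ for the site-centered mode.

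For this we rearrange in wave number, a method developed for continuous media in \cite{ls}. For a real function $g$ on a circle let $g^*$ be the even function, nonincreasing in the distance from $0$, with the same distribution of values. The Riesz inequality on the circle \cite{fl},\cite{ba} states that
\begin{equation}
(g_1*g_2*g_3)(0)\le(g_1^**g_2^**g_3^*)(0) \label{riesz}
\end{equation}
for nonnegative $g_i$. Adding a constant to one $g_i$ changes both sides equally, so by truncation (\ref{riesz}) holds for all real $g_i\in L^2$.

It also holds for four factors. Put $g=g_3*g_4$, $G_1=g_1^**g_2^*$ and $G_2=g_3^**g_4^*$. Then $(g_1*g_2*g)(0)\le\int G_1g^*$. For an arc $I$ centered at $0$, applying (\ref{riesz}) with an indicator function gives
\[
\int_Ig^*=\sup_{|A|=|I|}\int_Ag\le\int_IG_2 .
\]
A convolution of symmetric decreasing functions is symmetric decreasing, so $G_1$ is a constant plus a positive superposition of indicators of such arcs. As $g^*$ and $G_2$ have equal integrals, we get $\int G_1g^*\le\int G_1G_2$, which is the four-factor inequality.

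Let $\varphi_j^\sharp$ be the symmetric decreasing rearrangement of $|\varphi_j|$ on $(-\pi,\pi)$. By (\ref{q}) the replacement $\varphi\to\varphi^\sharp$ does not increase $q_\omega$. In the following two cases it does not decrease $Q$.

(a) The loop is arbitrary and we take $z=1/2$ in (\ref{four}). Then $n-z$ is an integer, and $Q$ is a sum of fourfold convolutions on the circle of length $2\pi$, evaluated at $0$. We take absolute values and apply the four-factor inequality. Consequently $\mu(\omega,1/2)$ is the supremum of $Q/q_\omega^2$ over all loops.

(b) The loop has center $z=0$. Now $n-z$ is a half-integer, so $\varphi_j$ continues by $\varphi_j(k+2\pi)=-\varphi_j(k)$ to a real function on the circle of length $4\pi$. Again $Q$ is a sum of fourfold convolutions at $0$, this time on the long circle with normalized measure. There $\varphi_j$ takes the values $|\varphi_j(k)|$ and $-|\varphi_j(k)|$ for each $k\in(-\pi,\pi)$. Its rearrangement $\varphi_j^*$ is therefore precisely the antiperiodic continuation of $\varphi_j^\sharp$, and the four-factor inequality applies.

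Next we show that (\ref{mu}) is attained for $z=0$ and $z=1/2$. Take a maximizing sequence with $q_\omega=1$ and $\varphi=\varphi^\sharp$. Since $\sum_jj^2\|\varphi_j\|_2^2$ is bounded, we have $\varphi_j(k)\le{\rm const}\cdot|k|^{-1/2}$, and the tails of $\sum_j\|\varphi_j\|_{4/3}$ are uniformly small. By Helly's theorem and dominated convergence a subsequence converges in the norm $\sum_j\|\varphi_j\|_{4/3}$. This norm controls $Q^{1/4}$ by the Hausdorff-Young inequality. The limit has $q_\omega\le1$ by Fatou's lemma, so it is a maximizer.

Let $u$ be any maximizer of (\ref{mu}) for one of these two centers, scaled so that $q_\omega=Q$. It is a critical point of $L=q_\omega/2-Q/4$ among loops with its symmetries. Since (\ref{eom}) respects these symmetries, $u(\omega t)$ solves (\ref{eom}).

To find its signs, note that $u(\pm\pi/2)=0$. Replacing each $u_l$ by $|u_l|$ on $[-\pi/2,\pi/2]$ preserves $M$ and does not decrease $N$ or $Q$. The new loop is thus a maximizer with the same $q_\omega$ and $Q$, and it too solves (\ref{eom}). So each $|u_l|$ is concave on this interval. If one of them is nonzero, it is positive in the interior, and by (\ref{eom}) so are its neighbors. Hence no $u_l$ vanishes in the interior, and equality of $Q$ forces a common sign. Choosing it positive and using (\ref{eom}) with $u'(0)=0$, we obtain for all $l$
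\begin{equation}
u_l>0\ \ \mbox{on}\ [0,\pi/2),\qquad u_l'<0\ \ \mbox{on}\ (0,\pi/2] . \label{sign}
\end{equation}

To see the decay, put $\alpha_l=\int_{-\pi/2}^{\pi/2}u_l\cos\theta\,d\theta>0$ and choose $C'>C$ with $4C'<\omega^2$. As $y_n\to0$ uniformly in $\theta$, equation (\ref{eom}) gives $\omega^2\alpha_l\le C'(\alpha_{l-1}+2\alpha_l+\alpha_{l+1})$ for large $|l|$. Thus $\sup_{|l|\ge m}\alpha_l$ eventually shrinks by the factor $2C'/(\omega^2-2C')<1$ at each step in $m$. By concavity $\max|u_l|\le{\rm const}\cdot\alpha_l$, so the solution is exponentially localized.

We can now prove the central inequality:
\begin{equation}
F(2\pi)>0\quad\mbox{for every maximizer of (\ref{mu}) with center }0 . \label{key}
\end{equation}
By (b), $\varphi^\sharp$ is a maximizer with the same $q_\omega$ and $Q$ as $\varphi$. Exponential localization makes all $\varphi_j$ and $\varphi_j^\sharp$ real analytic. Being nonnegative and monotonic in $|k|$, each $\varphi_j^\sharp$ is either identically zero or positive on $(-\pi,\pi)$. For $j=\pm1$ it is positive, because $\alpha_l\neq0$. Equality in (\ref{q}) and the strict monotonicity of $w_j$ give $|\varphi_j|=\varphi_j^\sharp$, so $\varphi_j=\epsilon_j\varphi_j^\sharp$ with constant signs $\epsilon_j$.

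Any four nonzero $\varphi_j^\sharp$ contribute a strictly positive term $\int G_1G_2$ to $Q$. Indeed $G_1$ and $G_2$ are antiperiodic and symmetric decreasing on the long circle, so they never have opposite signs, and both are positive at $0$. Equality of $Q$ therefore requires $\epsilon_{j_1}\epsilon_{j_2}\epsilon_{j_3}\epsilon_{j_4}=1$ in each such term, and $F$ is the same for $\varphi$ and $\varphi^\sharp$. For $\varphi^\sharp$ all terms of $F(2\pi)$ are nonnegative, and the term $(1,1,-1,-1)$ is positive. This proves (\ref{key}).

Statement i) follows from (\ref{key}). By (\ref{umk}), $\mu(\omega,z)$ is a supremum of affine functions of $\gamma=-\cos2\pi z$, hence convex in $\gamma\in[-1,1]$. Use the functions $\varphi_j$ of a site-centered maximizer as trial functions for the other centers. By (\ref{key}), $\mu$ exceeds its value at $\gamma=-1$ for every $\gamma>-1$. A convex function with this property is strictly increasing. So $\mu(\omega,z)$ increases strictly for $0\le z\le1/2$.

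To return to fixed action, note that $\mu^{-1/2}=\inf q_\omega/\sqrt Q$ is concave in $\omega^2$, hence continuous, and is at least ${\rm const}\cdot(\omega^2-\omega_0^2)$. For small $\kappa^2=\omega^2-\omega_0^2$ the loop $u_l=e^{-\kappa|l|}\cos\theta$ has
\[
q_\omega=\kappa^2M+\frac C2\sum_l\big(e^{-\kappa|l+1|}-e^{-\kappa|l|}\big)^2=O(\kappa),\qquad Q\ge\frac{\rm const}{\kappa} .
\]
Thus $1/\mu(\omega,z)\le1/\mu(\omega,0)=O(\kappa^3)=o(\omega-\omega_0)$. Frequencies $\omega\le\omega_0$ contribute at most $\omega_0J$ to (\ref{leg}). It follows that
\begin{equation}
W(z)=\max_{\omega>\omega_0}\Big[\omega J-\frac1{4\mu(\omega,z)}\Big]>\omega_0J , \label{Wmu}
\end{equation}
and the maximum is attained. So $W$ inherits from $\mu$ its symmetry, its strict monotonicity and the existence of maximizers. By (a), $E_e$ is the global maximum of $h_J$.

Finally, let $u$ attain $W(0)$ or $W(1/2)$, take it at its optimal amplitude, and put $\omega=J/M$. Then $q_\omega=Q$ and $W(z)=\omega J-q_\omega^2/(4Q)$. By (\ref{Wmu}) we have $\omega>\omega_0$, and $u$ maximizes (\ref{mu}) at this frequency. It is therefore one of the solutions described above, which completes the proof of i).

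For iv), let $h_J^0$ denote (\ref{h}) at $C=0$. From (\ref{leg}), $h_J^0=\frac34J^{4/3}(Q/M^2)^{1/3}$. So at $C=0$ we have $\Delta=\delta J^{4/3}$, with $\delta>0$ by i). For general $C$ and $\omega>\omega_0$ we have $q_\omega\ge\kappa^2M$ and $\omega\le\kappa+\omega_0$. Hence (\ref{leg}) gives $h_J^0\le h_J\le h_J^0+\omega_0J$, and iv) follows.

We turn to ii), where loops without any mirror or time-reversal symmetry are admitted. Call a loop {\em balanced} at the site $l$ if $\sum_{n<l}\langle y_n^4\rangle=Q/2$. We claim that a balanced loop has $h_J\le E_h$. Take $l=0$ and $\omega>\omega_0$. Let $u^+$ and $u^-$ be the mirror symmetric loops which agree with $u$ on the right and on the left half of the chain. Both have the same $Q$ as $u$, and $q_\omega(u^+)+q_\omega(u^-)=2q_\omega(u)$. Pick the one with the smaller $q_\omega$.

The absolute value of each of its components is $\pi$-periodic and has a zero. Replace it by its symmetric decreasing rearrangement on $[-\pi/2,\pi/2]$, continued antiperiodically. By the P\'olya-Szeg\H{o} inequality $M$ does not increase. By the Hardy-Littlewood inequality, applied to the monomials in $(|u_l|+|u_{l+1}|)^2$ and $(|u_l|+|u_{l+1}|)^4$, neither $N$ nor $Q$ decreases; see \cite{ll} for both inequalities. The resulting loop has center $0$. So the original loop obeys $Q/q_\omega^2\le\mu(\omega,0)$ for all $\omega>\omega_0$, and the claim follows from (\ref{leg}) and (\ref{Wmu}).

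If $h_J>E_h$ along a whole path, no partial sum $\sum_{n<l}\langle y_n^4\rangle$ ever equals $Q/2$. The bond at which these sums jump over $Q/2$ then stays fixed, so the path cannot end in a translate of its initial loop. Conversely, keep the $\varphi_j$ of a site-centered maximizer fixed and let $z$ vary in (\ref{four}). This defines a path $u^{(z)}$ through all translates of that NLE. On it $M$ and $N$ are constant, and by (\ref{umk}) and (\ref{key}) $Q$ is smallest at integer $z$. Hence $h_J\ge E_h$ on this path, and ii) is proved.

Now we come to the dynamics near the two NLEs. We use the time $t$ and the quarter period $\tau=\pi/(2\omega)$. The linearized equation and its quadratic form are
\begin{equation}
\ddot\xi+B(t)\xi=0,\qquad{\cal A}(\xi)=\int_0^\tau\big(|\dot\xi|^2-\xi\cdot B\xi\big)\,dt , \label{lin}
\end{equation}
with $B=S^T{\rm diag}(C+3y_n^2)S$. The matrix $B$ is tridiagonal and positive semidefinite, and it is even about $t=0$ and $t=\tau$. By (\ref{sign}), $B_{l,l+1}>0$ on $[0,\tau)$.

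The solution $p=-\dot u$ of (\ref{lin}) is positive on $(0,\tau]$, with $p(0)=0$ and $\dot p(\tau)=0$. If $\xi(0)=0$ and $\xi_l=p_l\eta_l$, then
\begin{equation}
{\cal A}(\xi)\ge\sum_l\int_0^\tau\Big(p_l^2\dot\eta_l^2+B_{l,l+1}\,p_lp_{l+1}(\eta_{l+1}-\eta_l)^2\Big)dt . \label{gs}
\end{equation}
Integration by parts gives equality here when $\xi$ has finitely many nonzero components and vanishes near $t=0$. The general case follows by density and Fatou's lemma. So ${\cal A}\ge0$ whenever $\xi(0)=0$, with equality exactly for multiples of $p$.

In particular ${\cal A}$ is positive definite on functions vanishing at both ends. It is even coercive there, because it differs by a compact form from $\int(|\dot\xi|^2-C|S\xi|^2)dt$, which is coercive for $\omega>\omega_0$. Thus (\ref{lin}) has exactly one solution with prescribed $\xi(0)$ and $\xi(\tau)$, and this solution minimizes ${\cal A}$ for these end values.

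This allows us to reduce the Floquet problem to a self-adjoint one. Write the propagator of $(\xi,\dot\xi)$ from $0$ to $\tau$ as $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We have just seen that $b$ is invertible. Since $T$ is symplectic, $K=b^{-1}a$ and $\Gamma=d^Tb$ are self-adjoint and $d^Ta-b^Tc=1$. For the solution with $\xi(0)=x$ and $\xi(\tau)=bs$ one finds
\begin{equation}
{\cal A}=\big[\xi\cdot\dot\xi\,\big]_0^\tau=x\cdot Kx-2\,x\cdot s+s\cdot\Gamma s . \label{two}
\end{equation}
Setting $x=0$ and using (\ref{gs}), we see that $\Gamma\ge0$ and that its kernel is spanned by $f=\ddot u(0)$.

With $\sigma={\rm diag}(1,-1)$ the propagator over half a period is $\Pi=\sigma T^{-1}\sigma T$. The Floquet operator is $\Pi^2$, and $\Pi^{-1}=\sigma\Pi\sigma$. Multiplying out, and using $d^Ta=\Gamma K$, we get
\begin{equation}
\tfrac14\big(\Pi+\Pi^{-1}+2\big)={\rm diag}(\Gamma K,\,K\Gamma) . \label{mono}
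\end{equation}
Each block has the same nonzero spectrum, with multiplicities, as the self-adjoint operator $Z=\Gamma^{1/2}K\Gamma^{1/2}$.

Moreover $Z\le1$. A constant function has ${\cal A}\le0$, so (\ref{two}) is nonpositive when $bs=x$. For $x=\Gamma v$ we have $-2x\cdot s+s\cdot\Gamma s\ge-v\cdot\Gamma v$, and therefore $\Gamma v\cdot K\Gamma v\le v\cdot\Gamma v$. This says $Z\le1$ on the range of $\Gamma^{1/2}$, which is dense in $f^\perp$. In the remaining direction $Zf=0$.

For $\rho$ in the spectrum of $\Pi$ the number $(\rho+\rho^{-1}+2)/4$ is thus real and at most 1. If it is nonnegative, then $|\rho|=1$. All instabilities therefore come from the negative spectrum of $Z$. Let $\nu$ be the index of $Z$, that is, the largest dimension of a subspace on which its form is negative definite. It equals the index of $K$ on $f^\perp$. By (\ref{two}) with $s=0$ and the minimizing property of solutions,
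\begin{equation}
\nu=\mbox{index of ${\cal A}$ on }\{\xi:\ \xi(\tau)=0,\ f\cdot\xi(0)=0\} . \label{nu}
\end{equation}
If $\nu=0$, the whole spectrum lies on the unit circle. If $\nu=1$, the operator (\ref{mono}) has a single negative eigenvalue, of multiplicity two. Since $\Pi$ is conjugate to $\Pi^{-1}$, this gives two simple eigenvalues $\rho<-1$ and $1/\rho$ of $\Pi$, and $\Lambda=\rho^2$. It remains to compute $\nu$.

A function with $\xi(\tau)=0$ extends to a variation of the loop that is even in $\theta$. Call all such $\xi$ admissible for the bond-centered NLE, and only the mirror symmetric ones for the site-centered NLE. The second variation of (\ref{R}) is $-\tilde{\cal A}/\tau$, where
\[
\tilde{\cal A}(\xi)={\cal A}(\xi)-\frac4D\Big(\int_0^\tau\dot u\cdot\dot\xi\,dt\Big)^2,\qquad D=\int_0^\tau|\dot u|^2dt .
\]
By i), $u$ maximizes $h_J$ under admissible variations, and it is a critical point of $R_J$. So $\tilde{\cal A}\ge0$ on the hyperplane of admissible $\xi$ that leave the optimal $\lambda$ in (\ref{h}) unchanged to first order. Hence $\tilde{\cal A}$, and with it ${\cal A}\ge\tilde{\cal A}$, has index at most one on admissible functions.

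The constraint in (\ref{nu}) removes this negative direction. The function $\zeta=(t-\tau)\dot u$ is admissible, and
\[
\zeta(0)=0,\qquad\dot\zeta(0)=-\tau f,\qquad\ddot\zeta+B\zeta=2\ddot u,\qquad\int_0^\tau\dot u\cdot\dot\zeta\,dt=D/2 .
\]
Integration by parts gives ${\cal A}(\zeta,\xi)=\tau f\cdot\xi(0)+2\int_0^\tau\dot u\cdot\dot\xi\,dt$ for the bilinear form, so that
\begin{equation}
\tilde{\cal A}(\zeta,\xi)=\tau\,f\cdot\xi(0) . \label{zeta}
\end{equation}
Suppose an admissible $\xi$ had $f\cdot\xi(0)=0$ and ${\cal A}(\xi)<0$. Then $\tilde{\cal A}(\xi)<0$, so $\tilde{\cal A}\ge0$ on the $\tilde{\cal A}$-orthogonal complement of $\xi$. By (\ref{zeta}), $\zeta$ lies in this complement and $\tilde{\cal A}(\zeta)=0$. By the Cauchy-Schwarz inequality $\zeta$ is then $\tilde{\cal A}$-orthogonal to the complement as well as to $\xi$, hence to all admissible functions. But $\tilde{\cal A}(\zeta,u)=\tau\,\ddot u(0)\cdot u(0)<0$, a contradiction. Thus $\nu=0$ for the bond-centered NLE. For the site-centered NLE, where the problem splits into mirror symmetric and antisymmetric parts, only the latter contribute to $\nu$.

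An antisymmetric $\xi$ vanishes at the central site. Reversing its sign on the left half of the chain makes it symmetric and leaves ${\cal A}$ unchanged. The index of ${\cal A}$ on symmetric functions is at most one, so $\nu\le1$. For the opposite inequality we use the path $u^{(z)}$ from the proof of ii), which is smooth in $z$ because $|k|\le\pi$. Its tangent $\xi=\partial_zu^{(z)}|_{z=0}$ is antisymmetric and vanishes at $t=\tau$. The NLE is a critical point of $L$, whose second variation is ${\cal A}/\tau$. So (\ref{umk}) and (\ref{key}) give
\begin{equation}
\frac1\tau\,{\cal A}(\xi)=\frac{d^2}{dz^2}L\big(u^{(z)}\big)\Big|_{z=0}=-2\pi^2F(2\pi)<0 .
\end{equation}
Hence $\nu=1$, and iii) is proved. The same positive number $F(2\pi)$ produces both the barrier and the instability.

The local separatrix follows from iii). The return map to a section transverse to the site-centered orbit is a smooth local diffeomorphism of a Hilbert space. Its linearization at the fixed point has spectrum on the unit circle, apart from the simple eigenvalues $\Lambda^{\pm1}$. By the invariant manifold theorems \cite{hps}, such a map has a locally invariant $C^1$ hypersurface, the center-stable manifold, which contains every point whose forward iterates all stay close to the fixed point. It also has one-dimensional stable and unstable manifolds. So the infinite chain has exact finite-energy solutions that converge exponentially to the hyperbolic NLE, and every nearby solution off the hypersurface leaves its neighborhood. This is the local form of the separatrix postulated in \cite{fw}.

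Statements i)-iii) also hold, with sites and bonds interchanged, for the Klein-Gordon chain
\[
H=\sum_l\Big(\tfrac12P_l^2+\tfrac12X_l^2+\tfrac14X_l^4+\tfrac12C(X_l-X_{l-1})^2\Big),\qquad C>0 .
\]
Here $\omega_0^2=1+4C$ and $Q=\sum_l\langle u_l^4\rangle$, while $CN$ is replaced by $\langle|u|^2+C|Su|^2\rangle$ and $B=1+CS^TS+3\,{\rm diag}(u_l^2)$. We expand $u$ instead of $y$ in (\ref{four}). The weight $w_j=j^2\omega^2-1-4C\cos^2(k/2)$ again increases strictly with $|k|$. The cosine in (\ref{umk}) changes sign, so the long circle and the trial loop now belong to $z=1/2$.

Three further steps change. The common sign in (\ref{sign}) follows from equality of $q_\omega$ instead of $Q$. In ii) the chain is cut at a bond, and $(u_0+u_1)^2\le2u_0^2+2u_1^2$ gives $q_\omega(u^+)+q_\omega(u^-)\le2q_\omega(u)$, which suffices. In the bound $\nu\le1$, reversing the sign of the left half can only lower ${\cal A}$, which also suffices. The rest of the argument is the same.

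We close with some remarks. First, by iv) the barrier tends to zero as $J\to0$ and to infinity as $J\to\infty$. So for no value of $C$ can one PNP serve all amplitudes. This part of the conclusion of \cite{fw} thus needs no genericity assumption. Once the single action $J$ is fixed, however, ii) shows that the infinitely many remaining degrees of freedom leave a well defined, positive barrier. The stable mode sits at the top of $W$, which proves the ordering of energies found numerically in \cite{ks}.

Second, $\Delta>0$ holds in particular at $C=0$, where the absence of a barrier was conjectured in \cite{ki} and contradicted numerically in \cite{fw}. In that case the energy equals $\frac34\omega J$, so at equal energy the site-centered mode has the lower frequency. This agrees with the values $1.751$ and $1.760$ reported in \cite{fw}.

Third, the Floquet analysis has known relatives. The bound $Z\le1$ is in the spirit of Krein's central stability zone \cite{ys}. The product $\Gamma K$ plays the role of the product of two self-adjoint operators in the stability theory of solitary waves \cite{gr}. Equation (\ref{zeta}) takes the place of the slope condition on the energy proposed in \cite{kcp}.

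Finally we state the limits of the result. The stability in iii) is spectral, and we do not claim that the maximizers are unique. Statement ii) concerns families of loops with odd harmonics, which model adiabatic transport; it does not provide a pendulum equation for arbitrary trajectories. The separatrix is constructed only near the hyperbolic NLE, and we do not determine how far a departing solution travels.

\end{document}
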